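\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\tH}{\widetilde{\mathbb H}^d}
\newcommand{\hw}{\widehat w}
\newcommand{\hd}{\widehat d_0}
\newcommand{\hL}{\widehat\Delta}
\newcommand{\hD}{\widehat{\mathcal D}_\lambda}
\newcommand{\hS}{\widehat\Sigma_0}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eqdefa}{\overset{\mathrm{def}}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
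\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Schwartz functions on the Heisenberg group]
{A short proof of the Fourier isomorphism theorem for Schwartz functions
on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahouri, Chemin and Danchin showed that the Fourier transform on the
Heisenberg group $\HH^d$ is an isomorphism from the Schwartz space onto an
explicit space of functions on $\N^d\times\N^d\times(\R\setminus\{0\})$,
and used this to define the Fourier transform of tempered distributions.
We give a short and self-contained proof of their theorem. It needs no
sub-elliptic estimate, no Plancherel theorem on $\HH^d$ and no integration
by parts in the vertical frequency. The tools are a Gaussian generating
function, the orthogonality of the special Hermite functions and Taylor's
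formula. As a by-product, we find that one of the three conditions which
define the target space follows from the other two.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

On $\R^n$, the Fourier transform of tempered distributions is defined by
duality, once it is known that the Fourier transform is an automorphism of
the Schwartz space. The latter fact has a very short proof: the kernel
$e^{i\xi\cdot x}$ is bounded, it satisfies a few differential identities,
and these identities serve for the transform and for its inverse alike. The
purpose of this paper is to give a proof of the same kind on the Heisenberg
group~$\HH^d$.

The image of $\cS(\HH^d)$ under the group Fourier transform was first
described by Geller~\cite{geller}, in terms of asymptotic series. Functions
invariant under a compact group of automorphisms were treated by Benson,
Jenkins and Ratcliff~\cite{bjr} and by Astengo, Di Blasio and
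Ricci~\cite{adr1}; see also \cite{adr2,thangavelu} for other descriptions.
We are concerned with the characterization of Bahouri, Chemin and
Danchin~\cite{bcd}, which is expressed through the scalar valued transform
of~\cite{bcdspace}. We keep their notation, and we refer to the statements
and proofs of~\cite{bcd} as they stand in the arXiv version of May 2017.

\medbreak
The group $\HH^d$ is the set of points $w=(Y,s)=(y,\eta,s)$ of
$\R^d\times\R^d\times\R$, with the law
$$
w\cdot w'\eqdefa(Y+Y',\,s+s'+2\eta\cdot y'-2\eta'\cdot y).
$$
Its Haar measure is the Lebesgue measure, and $\cS(\HH^d)$ is
$\cS(\R^{2d+1})$ with its usual topology. For $\lam\neq0$, the group acts on
$L^2(\R^d)$ by
$U^\lam_w\varphi(x)\eqdefa e^{-i\lam(s+2\eta\cdot(x-y))}\varphi(x-2y)$.
The Hermite functions
\begin{equation}\label{eq:hermite}
H_n(x)\eqdefa\pi^{-\frac d4}\bigl(2^{|n|}n!\bigr)^{-\frac12}
e^{\frac{|x|^2}2}(-\partial)^n e^{-|x|^2},\qquad n\in\N^d,
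\end{equation}
form an orthonormal basis of $L^2(\R^d)$, and so do the functions
$H_{n,\lam}(x)\eqdefa|\lam|^{\frac d4}H_n(|\lam|^{\frac12}x)$. Throughout,
$|\cdot|$ is the $\ell^1$ norm for vectors of integers and the Euclidean norm
otherwise, and the dot product is bilinear, also on $\C^d$.

\begin{definition}
{\sl Let $\tH$ be the set of triples $\hw=(n,m,\lam)$ in
$\N^d\times\N^d\times(\R\setminus\{0\})$. The Fourier transform of a
function $f$ of $L^1(\HH^d)$ is the function on $\tH$ given by
\begin{align}
\cF_\HH f(\hw)&\eqdefa\int_{\HH^d}\overline{e^{is\lam}\cW(\hw,Y)}\,
f(Y,s)\,dY\,ds\with\label{eq:FH}\\
\cW(\hw,Y)&\eqdefa\int_{\R^d}e^{2i\lam\eta\cdot z}
H_{n,\lam}(z+y)H_{m,\lam}(z-y)\,dz.\label{eq:W}
\end{align}}
\end{definition}

Thus $\cF_\HH f(\cdot,\cdot,\lam)$ is the matrix of the operator
$\int f(w)U^\lam_w\,dw$ in the basis $(H_{n,\lam})$. We write $d\hw$ for the
product of the counting measure in $(n,m)$ and of $|\lam|^d\,d\lam$.

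\section{Main results}\label{s:main}

The size of a frequency $\hw$ is measured by
$$
\hd(\hw)\eqdefa|\lam|\nu+|n-m|\with\nu\eqdefa|n+m|+d.
$$
Let $(\delta_j)_{1\leq j\leq d}$ be the canonical basis of $\Z^d$ and
$\hw_j^\pm\eqdefa(n\pm\delta_j,m\pm\delta_j,\lam)$. For a function $\theta$
on $\tH$ we put
$$
L_+\theta(\hw)\eqdefa\sum_{j=1}^d\sqrt{(n_j+1)(m_j+1)}\,\theta(\hw_j^+)
\andf
L_-\theta(\hw)\eqdefa\sum_{j=1}^d\sqrt{n_jm_j}\,\theta(\hw_j^-),
$$
where terms with a negative index are omitted. The three operators
of~\cite{bcd} then read
\begin{gather*}
\hL\eqdefa\frac{L_++L_--\nu}{2|\lam|},\qquad
\hD\eqdefa\partial_\lam+\frac{d+L_--L_+}{2\lam},\\
\hS\theta(\hw)\eqdefa
\frac{\theta(n,m,\lam)-(-1)^{|n+m|}\theta(m,n,-\lam)}{\lam}.
\end{gather*}

\begin{definition}\label{d:S}
{\sl A function $\theta$ on $\tH$ is rapidly decreasing if
$[\theta]_N\eqdefa\sup_{\tH}(1+\hd)^N|\theta|$ is finite for every $N$ in
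$\N$. It belongs to $\cS(\tH)$ if it is smooth with respect to $\lam\neq0$
and if $\hL^k\theta$, $\hD^k\theta$ and $\hS\hD^k\theta$ are rapidly
decreasing for every $k\geq0$. The topology of $\cS(\tH)$ is given by the
semi-norms
$$
\|\theta\|_{N,k}\eqdefa\sup_{\tH}\,(1+\hd)^N
\bigl(|\hL^k\theta|+|\hD^k\theta|+|\hS\hD^k\theta|\bigr).
$$}
\end{definition}

Our goal is the following statement, which is Theorem~2.1 of~\cite{bcd}.

\begin{theorem}[Bahouri, Chemin and Danchin]\label{t:main}
{\sl The map $\cF_\HH$ is a continuous bijection from $\cS(\HH^d)$ onto
$\cS(\tH)$. Its inverse is continuous, and is given by the absolutely
convergent integral
\begin{equation}\label{eq:inverse}
\cF_\HH^{-1}\theta(Y,s)=\frac{2^{d-1}}{\pi^{d+1}}
\int_{\tH}e^{is\lam}\cW(\hw,Y)\theta(\hw)\,d\hw.
\end{equation}}
\end{theorem}

As in~\cite{bcd}, the extension to tempered distributions follows by
transposition. We denote by $\cS'(\tH)$ the topological dual of $\cS(\tH)$.
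(In~\cite{bcd} the test functions are first extended by continuity to a
completion of $\tH$, which does not change the dual.)

\begin{proposition}\label{p:dual}
{\sl Let ${}^t\cF_\HH\theta(Y,s)\eqdefa
\int_{\tH}\overline{e^{is\lam}\cW(\hw,Y)}\,\theta(\hw)\,d\hw$. The formula
$\langle\cF_\HH T,\theta\rangle\eqdefa\langle T,{}^t\cF_\HH\theta\rangle$
defines an isomorphism from $\cS'(\HH^d)$ onto $\cS'(\tH)$ for the
weak-$*$ topologies. On $L^1(\HH^d)$ it agrees with~\eqref{eq:FH}, functions
on $\tH$ being identified with linear forms by means of $d\hw$.}
\end{proposition}

Our proof also shows that the condition on $\hL$ can be removed from
Definition~\ref{d:S}. This is not in~\cite{bcd}, and is not needed for
Theorem~\ref{t:main}.

\begin{proposition}\label{p:redundant}
{\sl Let $\theta$ be smooth with respect to $\lam\neq0$. If $\hD^k\theta$ and
$\hS\hD^k\theta$ are rapidly decreasing for every $k\geq0$, then $\theta$
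belongs to $\cS(\tH)$.}
\end{proposition}

The difficulty in Theorem~\ref{t:main} is to show that the right-hand side
$f$ of~\eqref{eq:inverse} is a Schwartz function. In~\cite{bcd}, the
functions $(|Y|^2-is)^Kf$ and $\Delta_\HH^Kf$, where $\Delta_\HH$ is the
sub-Laplacian, are bounded in $L^2$. This takes the Plancherel theorem on
$\HH^d$ and a study of boundary terms at $\lam=\pm\varepsilon$. The
Schwartz semi-norms are then recovered from the maximal sub-elliptic
estimates for all powers of $\Delta_\HH$.

We work instead with the partial Fourier transform $g(Y,\lam)$ of $f$ with
respect to $s$, and only with uniform bounds. Each condition of
Definition~\ref{d:S} then has a plain meaning:
\begin{itemize}
\item the one on $\hD^k\theta$ bounds all the derivatives of $g$ for
$\lam\neq0$;
\item the one on $\hS\hD^k\theta$ prevents them from jumping at $\lam=0$;
\item the one on $\hL^k\theta$ makes $g$ itself decay rapidly.
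\end{itemize}
By Taylor's formula, such a function is in the Schwartz class. This is what
replaces sub-ellipticity. It also spares us the mixed products of $\hL$ and
$\hD$, which occur in the proof of~\cite{bcd} but not in
Definition~\ref{d:S}.

Several ingredients are borrowed. The identities~\eqref{eq:freq} below are
those of \cite{bcd} (Lemmas 3.1 and 3.2 there, and the symmetry of $\cW$).
The shift of indices and the lattice sum in the proof of Lemma~\ref{l:R}
have counterparts in that paper, and decay is deduced from eigenvalue
equations as in~\cite{bcdspace}. The orthogonality of the functions $\cW$
is Moyal's identity (see~\cite{folland}), and their generating function is
that of It\^o's complex Hermite polynomials (see \cite{ito,abeg}). The
criterion of Lemma~\ref{l:landau} is a classical consequence of Landau's
interpolation argument (see~\cite{cck} for the statement). All of these are
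proved here. We take for granted only the Euclidean Fourier theory and the
fact that $(H_n)$ is an orthonormal basis.

\medbreak
Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and the two
propositions in Section~\ref{s:cons}. The appendix contains the proofs of
the two classical lemmas.

\section{The image of the Schwartz space}\label{s:proof}

\subsection{Identities satisfied by the kernel}

For $\lam\neq0$, we use on $\R^{2d}$ the complex coordinates
$\zeta\eqdefa\sqrt{2|\lam|}\,(y+i\sgn(\lam)\eta)$. All that we need to know
about $\cW$ comes from the next lemma, proved in Appendix~\ref{a:hermite}.

\begin{lemma}\label{l:classical}
{\sl We have $|\cW|\leq1$, and for each $\lam\neq0$ the functions
$(2|\lam|/\pi)^{\frac d2}\cW(n,m,\lam,\cdot)$ form an orthonormal basis of
$L^2(\R^{2d})$. Moreover, for $u$ and $v$ in $\R^d$,
\begin{equation}\label{eq:G}
G\eqdefa\sum_{n,m}\cW(n,m,\lam,Y)\frac{u^nv^m}{\sqrt{n!\,m!}}
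=\exp\Bigl(u\cdot v+u\cdot\zeta-v\cdot\bar\zeta-\frac{|\zeta|^2}2\Bigr).
\end{equation}}
\end{lemma}

In particular, for fixed $(n,m)$, the function $\cW$ is a polynomial in
$(\zeta,\bar\zeta)$ times $e^{-|\zeta|^2/2}$. So it is smooth in
$(Y,\lam)$, and its derivatives are bounded as long as $\lam$ stays in a
compact subset of $\R\setminus\{0\}$. Let us introduce the operator
$$
\cA\eqdefa1+\lam^2|Y|^2-\frac14\Delta_Y-\sum_{j=1}^d\Omega_j^2
\with\Omega_j\eqdefa y_j\partial_{\eta_j}-\eta_j\partial_{y_j}.
$$

\begin{lemma}\label{l:W}
{\sl The kernel $\cW$ satisfies
\begin{gather}
\hL\cW=-|Y|^2\cW,\qquad\hD\cW=0,\qquad\hS\cW=0,\label{eq:freq}\\
\cA\cW=\mu\cW\with
\mu\eqdefa1+|\lam|\nu+\sum_{j=1}^d(n_j-m_j)^2\geq1+\hd,\label{eq:eigen}\\
|\partial_Y^\al\cW|\leq C_\al(1+\hd)^{|\al|}
\quad\hbox{for all }\al\hbox{ in }\N^{2d}.\label{eq:bound}
\end{gather}}
\end{lemma}

\begin{proof}
We compare Taylor coefficients at $u=v=0$. On series normalized as
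in~\eqref{eq:G}, the operators $\partial_{u_j}$ and $u_j$ replace the
coefficient $\theta(n,m)$ by $\sqrt{n_j+1}\,\theta(n+\delta_j,m)$ and
$\sqrt{n_j}\,\theta(n-\delta_j,m)$ respectively, and likewise for $v_j$.
Write $G=e^{a+b-c/2}$ with
$$
a\eqdefa u\cdot v,\qquad b\eqdefa u\cdot\zeta-v\cdot\bar\zeta,\qquad
c\eqdefa|\zeta|^2=2|\lam||Y|^2.
$$
The first derivatives of $G$ are
\begin{equation}\label{eq:first}
\begin{aligned}
\partial_uG&=(v+\zeta)G,&\qquad
2\partial_\zeta G&=(2u-\bar\zeta)G=(u+\partial_v)G,\\
\partial_vG&=(u-\bar\zeta)G,&\qquad
-2\partial_{\bar\zeta}G&=(2v+\zeta)G=(v+\partial_u)G.
\end{aligned}
\end{equation}
Hence we have the following table of generating functions:
$$
\begin{array}{c@{\qquad}r@{\;=\;}l}
L_-\cW&(u\cdot v)\,G&a\,G,\\[2pt]
L_+\cW&\partial_u\cdot\partial_v\,G&(d+a+b-c)\,G,\\[2pt]
\nu\cW&(d+u\cdot\partial_u+v\cdot\partial_v)\,G&(d+2a+b)\,G,\\[2pt]
2\lam\partial_\lam\cW&2\lam\partial_\lam G&(b-c)\,G,\\[2pt]
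-\frac1{4|\lam|}\Delta_Y\cW&-2\partial_\zeta\cdot\partial_{\bar\zeta}\,G&
(d+2a+b-\frac c2)\,G.
\end{array}
$$
Combining the rows, we get
$$
(L_++L_--\nu)\cW=-c\,\cW\andf(2\lam\partial_\lam+d+L_--L_+)\cW=0,
$$
which are the first two identities of~\eqref{eq:freq}. The third one says
that $G$ is unchanged under $(u,v,\lam)\mapsto(-v,-u,-\lam)$. This is true
because reversing $\lam$ exchanges $\zeta$ and $\bar\zeta$.

The third and fifth rows give
$(\lam^2|Y|^2-\frac14\Delta_Y)\cW=|\lam|\nu\cW$. As
$\Omega_j\zeta_j=i\sgn(\lam)\zeta_j$, we also have
$$
\Omega_jG=i\sgn(\lam)(u_j\zeta_j+v_j\bar\zeta_j)G
=i\sgn(\lam)(u_j\partial_{u_j}-v_j\partial_{v_j})G.
$$
Thus $\Omega_j\cW=i\sgn(\lam)(n_j-m_j)\cW$, and \eqref{eq:eigen} follows.

Finally, by the right-hand column of~\eqref{eq:first}, each first derivative
of $\cW(\hw,\cdot)$ in $Y$ is a linear combination of at most four functions
$\cW(\hw',\cdot)$, where $\hw'$ is obtained from $\hw$ by changing one index
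by one unit. The coefficients do not depend on $Y$ and are bounded by
$\sqrt{|\lam|\nu}\leq1+\hd(\hw)$. Since $1+\hd(\hw')\leq2(1+\hd(\hw))$ and
$|\cW|\leq1$, Inequality~\eqref{eq:bound} follows by induction on $|\al|$.
\end{proof}

\subsection{From functions to coefficients}

The partial Fourier transform
$\cF_sf(Y,\lam)\eqdefa\int_\R e^{-is\lam}f(Y,s)\,ds$ is a topological
automorphism of $\cS(\R^{2d+1})$, and
\begin{equation}\label{eq:factor}
\cF_\HH=\cC\circ\cF_s\with
\cC g(\hw)\eqdefa\int_{\R^{2d}}g(Y,\lam)\,\overline{\cW(\hw,Y)}\,dY.
\end{equation}
So we have to show that $\cC$ is an isomorphism from $\cS(\R^{2d+1})$ onto
$\cS(\tH)$. It is one-to-one by Lemma~\ref{l:classical}. Let us check that
it maps $\cS(\R^{2d+1})$ continuously into $\cS(\tH)$.

The operator
$$
\cQ g(Y,\lam)\eqdefa\frac{g(Y,\lam)-g(Y,-\lam)}\lam
$$
is continuous on $\cS(\R^{2d+1})$: use this expression for $|\lam|\geq1$, and
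$\cQ g(Y,\lam)=\int_{-1}^1(\partial_\lam g)(Y,t\lam)\,dt$ for $|\lam|\leq1$.
For $g$ in $\cS(\R^{2d+1})$, we may differentiate under the integral sign
in~\eqref{eq:factor}, so $\cC g$ is smooth in $\lam\neq0$. The operators in
\eqref{eq:freq} and \eqref{eq:eigen} have real coefficients, so
$\overline\cW$ satisfies the same identities as $\cW$. As $\cA$ is formally
symmetric in $Y$, we obtain
$$
\hL\,\cC g=-\cC(|Y|^2g),\quad\hD\,\cC g=\cC(\partial_\lam g),\quad
\hS\,\cC g=\cC(\cQ g),\quad\mu\,\cC g=\cC(\cA g).
$$
Now $|\cC g|\leq q(g)\eqdefa\sup_\lam\|g(\cdot,\lam)\|_{L^1(\R^{2d})}$ and
$\mu\geq1+\hd$. Therefore
$$
\|\cC g\|_{N,k}\leq q\bigl(\cA^N(|Y|^{2k}g)\bigr)
+q\bigl(\cA^N\partial_\lam^kg\bigr)+q\bigl(\cA^N\cQ\partial_\lam^kg\bigr),
$$
and the right-hand side is a continuous semi-norm on $\cS(\R^{2d+1})$.

\subsection{From coefficients to functions}

By Lemma~\ref{l:classical}, the only candidate for the inverse of $\cC$ is
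the operator $\cR_0$, where for $\theta$ rapidly decreasing, $\al$ in
$\N^{2d}$ and $\lam\neq0$ we set
$$
\cR_\al\theta(Y,\lam)\eqdefa\Bigl(\frac{2|\lam|}\pi\Bigr)^d
\sum_{n,m}\theta(n,m,\lam)\,\partial_Y^\al\cW(n,m,\lam,Y).
$$

\begin{lemma}\label{l:R}
{\sl Let $\theta$ be rapidly decreasing and smooth in $\lam\neq0$. Then
$\cR_\al\theta$ is continuous on $\{\lam\neq0\}$, it is equal to
$\partial_Y^\al\cR_0\theta$, and
\begin{equation}\label{eq:Rbound}
|\cR_\al\theta|\leq C_\al[\theta]_{4d+|\al|}.
\end{equation}
Furthermore, each of the identities
\begin{equation}\label{eq:Rid}
|Y|^2\cR_0\theta=-\cR_0(\hL\theta),\quad
\partial_\lam\cR_\al\theta=\cR_\al(\hD\theta),\quad
\cQ\cR_\al\theta=\cR_\al(\hS\theta)
\end{equation}
holds on $\{\lam\neq0\}$ whenever the function in parentheses is rapidly
decreasing.}
\end{lemma}

\begin{proof}
For every $j$, both $1+|\lam|(n_j+1)$ and $1+|m_j-n_j|$ are at most $1+\hd$.
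Comparing sums with $\int_0^\infty(1+t)^{-2}dt=1$, we get for all
$\lam\neq0$
\begin{equation}\label{eq:sum}
|\lam|^d\sum_{n,m}(1+\hd)^{-4d}\leq
\biggl(\sum_{p\geq1}\frac{|\lam|}{(1+|\lam|p)^2}\biggr)^{d}
\biggl(\sum_{\ell\in\Z}\frac1{(1+|\ell|)^2}\biggr)^{d}\leq3^d.
\end{equation}
Together with~\eqref{eq:bound}, this gives~\eqref{eq:Rbound}.

Put $\phi\eqdefa\partial_Y^\al\cW$. Differentiating~\eqref{eq:freq} in $Y$
yields $\hD\phi=0$ and $\hS\phi=0$. Let $\lam$ vary in a compact subset $I$
of $\R\setminus\{0\}$, so that $\hd$ is comparable to $\nu$. Then $\phi$ and
$L_\pm\phi$ grow at most like a power of $\nu$, and so does
$\partial_\lam\phi$ because $\hD\phi=0$. On the other hand, $\theta$ and
$L_\pm\theta$ decay faster than any power of $\nu$, and so does
$\partial_\lam\theta$ if $\hD\theta$ is rapidly decreasing. Hence all the
series in this proof converge normally on $\R^{2d}\times I$. This gives the
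first two assertions, and allows us to differentiate and rearrange term by
term.

A shift of indices shows that
$\sum_{n,m}(L_\pm\theta)\phi=\sum_{n,m}\theta\,(L_\mp\phi)$. Thus $\hL$ is
symmetric for this pairing, and the first identity of~\eqref{eq:Rid} follows
from $\hL\cW=-|Y|^2\cW$. Likewise $L_--L_+$ is skew-symmetric, so that
$$
\partial_\lam\Bigl(|\lam|^d\sum_{n,m}\theta\phi\Bigr)
=|\lam|^d\sum_{n,m}\bigl((\hD\theta)\phi+\theta\,(\hD\phi)\bigr),
$$
and the second identity follows from $\hD\phi=0$. For the third one, we
exchange $n$ and $m$ in the sum defining $\cR_\al\theta(Y,-\lam)$ and use
$\hS\phi=0$, which gives
\[
\cR_\al\theta(Y,-\lam)=\Bigl(\frac{2|\lam|}\pi\Bigr)^d
\sum_{n,m}(-1)^{|n+m|}\theta(m,n,-\lam)\,\phi(n,m,\lam,Y).\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}\label{s:end}

We shall recognize Schwartz functions by the following criterion, proved in
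Appendix~\ref{a:landau}.

\begin{lemma}\label{l:landau}
{\sl A smooth function $g$ on $\R^{D}$ is in $\cS(\R^D)$ if and only if all
the quantities $\|\partial^\beta g\|_{L^\infty}$ and
$p_N(g)\eqdefa\sup_x(1+|x|)^N|g(x)|$ are finite. These semi-norms define the
topology of $\cS(\R^D)$.}
\end{lemma}

Let $\theta$ be in $\cS(\tH)$, and let $g\eqdefa\cR_0\theta$.

\smallbreak
\noindent\emph{Step 1: the derivatives of $g$ are bounded.}
By Lemma~\ref{l:R}, the functions $g_{\al,k}\eqdefa\cR_\al(\hD^k\theta)$ are
continuous on $\{\lam\neq0\}$, and differentiating one of them in $Y$ or in
$\lam$ raises the corresponding index by one. So $g$ is smooth on
$\{\lam\neq0\}$, with
\begin{equation}\label{eq:step1}
\partial_Y^\al\partial_\lam^kg=g_{\al,k}\andf
|g_{\al,k}|\leq C_\al[\hD^k\theta]_{4d+|\al|}.
\end{equation}

\smallbreak
\noindent\emph{Step 2: they do not jump at $\lam=0$.}
Each $g_{\al,k}$ has a bounded gradient. It is therefore Lipschitz on each of
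the half-spaces $\{\pm\lam>0\}$, and extends continuously to the closure of
each. The two boundary values coincide, since by Lemma~\ref{l:R}
$$
|g_{\al,k}(Y,\lam)-g_{\al,k}(Y,-\lam)|
\leq C_\al|\lam|\,[\hS\hD^k\theta]_{4d+|\al|}.
$$
Hence all the $g_{\al,k}$ extend continuously to $\R^{2d+1}$. The
differential relations between them, written in integral form along segments
parallel to the axes, persist by continuity. Thus $g$ extends to a smooth
function on $\R^{2d+1}$, which satisfies \eqref{eq:step1} everywhere.

\smallbreak
\noindent\emph{Step 3: $g$ decays rapidly.}
We have $\lam^Ng=\cR_0(\lam^N\theta)$ and, by Lemma~\ref{l:R},
$|Y|^{2N}g=\cR_0((-\hL)^N\theta)$. As $|\lam|\leq\hd$, we get
\begin{equation}\label{eq:step3}
|\lam|^N|g|\leq C[\theta]_{4d+N}\andf|Y|^{2N}|g|\leq C[\hL^N\theta]_{4d}.
\end{equation}

\smallbreak
By \eqref{eq:step1}, \eqref{eq:step3} and Lemma~\ref{l:landau}, the operator
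$\cR_0$ is continuous from $\cS(\tH)$ to $\cS(\R^{2d+1})$. For fixed
$\lam\neq0$, the series defining $\cR_0\theta$ is an orthogonal series which
converges in $L^2(\R^{2d})$, and Lemma~\ref{l:classical} gives
$\cC\cR_0\theta=\theta$. The continuous injection $\cC$ is thus onto, with
continuous inverse $\cR_0$. By~\eqref{eq:factor}, $\cF_\HH$ is an
isomorphism, and
$$
\cF_\HH^{-1}\theta(Y,s)=\frac1{2\pi}\int_\R e^{is\lam}\,
\cR_0\theta(Y,\lam)\,d\lam.
$$
This is Formula~\eqref{eq:inverse}. The integral there converges absolutely,
because \eqref{eq:sum} implies
$|\lam|^d\sum_{n,m}|\theta|\leq3^d[\theta]_{4d+2}(1+|\lam|)^{-2}$, so that
$\theta$ is integrable for $d\hw$. Theorem~\ref{t:main} is proved.\qed

\section{Two consequences}\label{s:cons}

\begin{proof}[Proof of Proposition \ref{p:dual}]
The Hermite functions are real, so
$\overline{\cW(\hw,y,\eta)}=\cW(\hw,y,-\eta)$. By~\eqref{eq:inverse}, the map
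${}^t\cF_\HH$ is thus a constant multiple of $\cF_\HH^{-1}$ followed by the
change of variables $(y,\eta,s)\mapsto(y,-\eta,-s)$. It is an isomorphism from
$\cS(\tH)$ onto $\cS(\HH^d)$, and its transpose is an isomorphism between the
duals. The last assertion is Fubini's theorem, since $|\cW|\leq1$ and the
elements of $\cS(\tH)$ are integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:redundant}]
Steps 1 and 2 above do not involve $\hL$. Hence $g=\cR_0\theta$ is smooth on
$\R^{2d+1}$ with bounded derivatives, and $\cC g=\theta$ as before. It
suffices to show that $g$ decays rapidly: then $g$ is a Schwartz function by
Lemma~\ref{l:landau}, and $\cC g$ is in $\cS(\tH)$.

The coefficients of $\lam^2\hL=\frac{|\lam|}2(L_++L_--\nu)$ are bounded by
$\hd$, and $\hd(\hw)\leq3\hd(\hw_j^\pm)$. So this operator preserves rapid
decrease. Applying the first identity of~\eqref{eq:Rid} to $\lam^2\theta$
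and iterating, we find
\begin{equation}\label{eq:weak}
\lam^{2N}(1+|Y|^2)^N|g|
=\bigl|\cR_0\bigl((\lam^2-\lam^2\hL)^N\theta\bigr)\bigr|\leq C_N.
\end{equation}
This gives the decay in $\lam$. To get the decay in $Y$, fix $(Y,\lam)$ and
choose a real number $h$ with $h^4=(1+|Y|^2)^{-1}$ and $h\lam\geq0$. The
finite difference of order $2N$ and step $h$ satisfies
$$
\biggl|\sum_{\ell=0}^{2N}(-1)^\ell\binom{2N}\ell g(Y,\lam+\ell h)\biggr|
\leq h^{2N}\|\partial_\lam^{2N}g\|_{L^\infty}.
$$
For $\ell\geq1$ we have $|\lam+\ell h|\geq|h|$, whence
$|g(Y,\lam+\ell h)|\leq C_Nh^{2N}$ by~\eqref{eq:weak}. The remaining term
$g(Y,\lam)$ is therefore bounded by $C'_Nh^{2N}=C'_N(1+|Y|^2)^{-N/2}$.
\end{proof}

\appendix
\section{Classical tools}

\subsection{Wigner transforms of Hermite functions}\label{a:hermite}

We prove Lemma~\ref{l:classical}. The bound $|\cW|\leq1$ is the
Cauchy--Schwarz inequality. For~\eqref{eq:G}, the substitution
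$z\mapsto|\lam|^{-\frac12}z$ in~\eqref{eq:W} reduces matters to $\lam=1$. By
\eqref{eq:hermite} and the Taylor expansion of $e^{-|x-u/\sqrt2|^2}$ in $u$,
$$
\sum_nH_n(x)\frac{u^n}{\sqrt{n!}}
=\pi^{-\frac d4}\exp\Bigl(-\frac{|x|^2}2+\sqrt2\,u\cdot x-\frac{|u|^2}2\Bigr).
$$
This series also converges in $L^2(\R^d)$, so it may be inserted
in~\eqref{eq:W}. With $\xi\eqdefa\sqrt2(u+v)+2i\eta$, we get
$$
G=e^{-|y|^2+\sqrt2(u-v)\cdot y-\frac12(|u|^2+|v|^2)}\;
\pi^{-\frac d2}\!\int_{\R^d}e^{-|z|^2+\xi\cdot z}\,dz.
$$
The integral equals $\pi^{\frac d2}e^{\xi\cdot\xi/4}$, and
$\xi\cdot\xi/4=\frac12|u+v|^2+i\sqrt2(u+v)\cdot\eta-|\eta|^2$. This
gives~\eqref{eq:G}.

Next, for fixed $\lam\neq0$, the map
$$
\Phi\longmapsto\int_{\R^d}e^{2i\lam\eta\cdot z}\,\Phi(z+y,z-y)\,dz
$$
is composed of invertible linear changes of variables and of a partial
Fourier transform. It is thus a constant multiple of a unitary operator of
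$L^2(\R^{2d})$, and it sends the orthonormal basis
$(H_{n,\lam}\otimes H_{m,\lam})$ to the family $(\cW(n,m,\lam,\cdot))$. The
constant is the $L^2$ norm of $\cW(0,0,\lam,Y)=e^{-|\lam||Y|^2}$, namely
$(\pi/(2|\lam|))^{\frac d2}$.\qed

\subsection{A criterion for the Schwartz class}\label{a:landau}

We prove Lemma~\ref{l:landau}. Let $E$ be the space of smooth functions
defined by the semi-norms $\|\partial^\beta g\|_{L^\infty}$ and $p_N(g)$.
Clearly $\cS(\R^D)$ embeds continuously in $E$. For $g$ in $E$ and $e_j$ a
vector of the canonical basis, Taylor's formula gives
$$
h\,|\partial_jg(x)|\leq|g(x)|+|g(x+he_j)|
+\frac{h^2}2\|\partial_j^2g\|_{L^\infty}.
$$
Take $h=(1+|x|)^{-N}$ and divide by $h^2$. Since
$1+|x|\leq2(1+|x+he_j|)$, we obtain
$$
p_N(\partial_jg)\leq(1+4^N)\,p_{2N}(g)+\frac12\|\partial_j^2g\|_{L^\infty}.
$$
So each $\partial_j$ is continuous from $E$ to $E$. Consequently every
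Schwartz semi-norm $p_N(\partial^\beta g)$ is finite and continuous
on~$E$.\qed

\end{document}
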